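\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{maincor}{Corollary}
\renewcommand{\themaincor}{\Roman{maincor}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\Bi}{\mathrm{B}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\VU}{\mathrm{VU}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sA}{\mathcal{A}}
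\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\arr}{\longrightarrow}
\newcommand{\Hzero}{\textup{(H0)}}
\newcommand{\Hone}{\textup{(H1)}}

\begin{document}

\title[A criterion for Galois closures of towers of torsors]{An exact criterion for the existence of\\ Galois closures of towers of torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F35, 14D23, 14L15, 14G17}
\keywords{Nori fundamental gerbe, essentially finite cover, tower of torsors, Frobenius.}

\begin{abstract}
Let $X$ be a quasi-compact and quasi-separated algebraic stack over a field $k$ of positive characteristic. We prove that all towers of finite torsors over $X$ come from finite stacks if and only if the global functions on $X$ are algebraic over $k$ and Frobenius acts locally finitely on $\Hl^1(Y,\sO_Y)$ for every finite \'etale cover $Y$ of $X$. For pointed inflexible $X$ this is the exact condition for the existence of Galois closures, and under it we describe the Nori fundamental gerbe of an essentially finite cover. We also compute the Nori fundamental group of a torsor over a reduced stack when only the first condition holds, and we show that every tower over an affine scheme is dominated by a finite torsor.
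\end{abstract}

\maketitle

\section*{Introduction}

Two successive Galois extensions of fields, with groups $G$ and $H$, lie in a single Galois extension whose group embeds in the wreath product $H^G\rtimes G$. The same holds for \'etale covers of any connected scheme. It is the reason why the fundamental group of a Galois cover is a subgroup of the fundamental group of the base.

Now let $k$ be a field of characteristic $p>0$, and let $Z\to Y\to X$ be a tower of torsors under finite $k$-group schemes $G$ and $H$. The group $H^G$ becomes the group scheme of maps from $G$ to $H$, which has positive dimension if neither $G$ nor $H$ is \'etale. So the existence of a Galois closure depends on the geometry of $X$. The same goes for the exactness of the sequence of Nori fundamental groups
\begin{equation}\label{eq:exact}
1\arr\pi^\NN(Y,y)\arr\pi^\NN(X,x)\arr G\arr 1
\end{equation}
attached to a pointed Nori-reduced $G$-torsor $Y\to X$.

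Antei, Biswas, Emsalem, Tonini and Zhang proved both properties for an inflexible algebraic stack $X$ of finite type such that $\Hl^0(X,E)$ and $\Hl^1(X,E)$ are finite-dimensional for all vector bundles $E$ \cite[Theorems I and III]{ABETZ}. The condition on $\Hl^0$ is called pseudo-properness. Their examples show that neither finiteness condition can simply be deleted. In this paper we find exactly the stacks over which their theorem on towers holds. Writing $F$ for the absolute Frobenius, the conditions are these:
\begin{itemize}
\item[\Hzero] every element of $\Hl^0(X,\sO_X)$ is algebraic over $k$;
\item[\Hone] for every finite \'etale map $Y\to X$ and every $a\in\Hl^1(Y,\sO_Y)$, the classes $F^{n*}a$, $n\geq0$, span a finite-dimensional $k$-vector space.
\end{itemize}
They follow from the hypotheses of \cite{ABETZ}, and they hold for all proper stacks, reduced or not. They are strictly weaker than those hypotheses already for varieties (Examples \ref{ex:nodal} and \ref{ex:threefold}).

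By a \emph{stack} we mean a quasi-compact and quasi-separated algebraic stack over $k$. We call a vector bundle, a cover or a tower \emph{essentially finite} if it is pulled back from a finite stack. This extension of the usual notion beyond the pseudo-proper inflexible case is suggested by \cite[Remark 1.21]{ABETZ}. We begin with the Nori gerbe.

\begin{mainthm}\label{thm:gerbe}
Let $X$ be an inflexible stack with $\Hl^0(X,\sO_X)=k$ and let $f\colon Y\to X$ be an essentially finite cover. Assume that $X$ satisfies \Hone{} or that $f$ is \'etale.
\begin{enumerate}
\item The map $f$ is the base change of a unique cover $\Pi\to\Pi^\NN_X$, and $Y\to\Pi$ is universal for maps from $Y$ to finite stacks. A vector bundle $V$ on $Y$ is essentially finite if and only if $f_*V$ is.
\item The stack $Y$ is inflexible if and only if $\Pi$ is a gerbe, and then $\Pi=\Pi^\NN_Y$.
\item If $f$ is \'etale or a $G$-torsor, $Y$ is inflexible if and only if $\Hl^0(Y,\sO_Y)=k$. For a torsor this means that $f$ is Nori-reduced, and if $f$ is moreover pointed then \eqref{eq:exact} is exact.
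\end{enumerate}
\end{mainthm}

Our main result concerns towers of finite torsors, of any length. A \emph{Galois closure} of a pointed tower is the smallest pointed Nori-reduced torsor from which the tower is obtained by twisting its fiber (Definition \ref{def:closure}). In the setting of \cite{ABETZ} it is the closure constructed there, and it has the same properties (Proposition \ref{prop:closure}).

\begin{mainthm}\label{thm:towers}
For any stack $X$ the following are equivalent:
\begin{enumerate}
\item $X$ satisfies \Hzero{} and \Hone;
\item every composition $Z\to Y\to X$ of essentially finite covers is essentially finite;
\item every tower over $X$ is essentially finite;
\item for every tower $Z\to Y\to X$ of length two, the cover $Z\to X$ is essentially finite.
\end{enumerate}
If $X$ is inflexible and $x\in X(k)$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{4}
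\item every pointed tower over $(X,x)$ has a Galois closure;
\item every pointed tower of length two over $(X,x)$ has a Galois closure.
\end{enumerate}
\end{mainthm}

As in \cite[Theorem III]{ABETZ}, the torsors in a tower need not be Nori-reduced, and our proof of necessity uses this freedom. The next theorem gives the exact condition for towers of Nori-reduced torsors, and for \eqref{eq:exact}, over a reduced base. It also computes $\pi^\NN(Y,y)$ with no hypothesis on $\Hl^1$. It uses the Tannaka group $\pi^\VU(X,x)$ of the vector bundles that become unipotent after an \'etale cover and a Frobenius pullback.

\begin{mainthm}\label{thm:VU}
Let $X$ be a reduced and connected stack of finite type and let $x\in X(k)$. The following are equivalent:
\begin{enumerate}
\item $\Hl^0(X,\sO_X)=k$;
\item the total space of every pointed Nori-reduced torsor over $X$ is inflexible;
\item every pointed tower is pulled back from $\Bi Q$, for some affine $k$-group scheme $Q$ of finite type;
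\item the same holds for the pointed towers of two Nori-reduced torsors.
\end{enumerate}
Assume these conditions. For a pointed Nori-reduced $G$-torsor $Y\to X$, the group $\pi^\NN(Y,y)$ is the maximal profinite quotient of $\Ker(\pi^\VU(X,x)\to G)$. The kernel $N$ of $\pi^\VU(X,x)\to\pi^\NN(X,x)$ is trivial if and only if \Hone{} holds, and the following are equivalent:
\begin{enumerate}
\item[(a)] the sequence \eqref{eq:exact} is exact for all pointed Nori-reduced torsors;
\item[(b)] every pointed tower of Nori-reduced torsors has a Galois closure;
\item[(c)] $N$ has no non-trivial finite quotient.
\end{enumerate}
\end{mainthm}

Condition (c) is weaker than \Hone{} (Example \ref{ex:punctured}), but a single cusp removes the difference. We say that a scheme $X$ has a \emph{cusp} at $x\in X(k)$ if it is obtained from a reduced scheme by pinching a closed subscheme $\Spec k[\epsilon]/(\epsilon^2)$ to the point $x$.

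\begin{maincor}\label{cor:cusp}
Let $X$ be a reduced and connected scheme of finite type with a cusp at $x$. Every pointed tower of Nori-reduced torsors over $(X,x)$ has a Galois closure if and only if $X$ satisfies \Hzero{} and \Hone.
\end{maincor}

One can also give up equivariance. Say that a cover $Z\to X$, or a tower with top $Z$, is \emph{dominated by a torsor} if there are a torsor $P\to X$ under a finite $k$-group scheme and a faithfully flat $X$-map $P\to Z$. This changes nothing when the global functions are constant, but it does for affine varieties of positive dimension, where \Hzero{} fails.

\begin{mainthm}\label{thm:domination}
\begin{enumerate}
\item Every tower over an affine $k$-scheme is dominated by a torsor.
\item Let $X$ be an inflexible stack with a rational point and with $\Hl^0(X,\sO_X)=k$. Every tower over $X$ is dominated by a torsor if and only if \Hone{} holds.
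\end{enumerate}
\end{mainthm}

We have no criterion for domination outside these two cases.

Domination of towers and the exactness of \eqref{eq:exact} were asserted in general by Garuti \cite{Ga}; the error is pointed out in \cite{ABETZ}. Over proper bases the sequence was studied in \cite{EHS} and \cite{AE}, and recently by Li and Wang \cite{LW}, who express its exactness, for general Tannakian categories of bundles, through direct images. In characteristic $0$ all towers are \'etale and \cite[Theorem 3.9]{ABETZ} applies, so we leave this case aside.

Our proof of sufficiency follows the strategy of \cite{ABETZ}: one filters a direct image and then kills the extension classes. It is observed there and in \cite{TZ2} that the hypothesis on $\Hl^1$ serves to reduce $\G_a$-torsors on covers to finite subgroups. The new points are that \'etale covers suffice, that \Hzero{} replaces pseudo-properness, and that the resulting conditions are necessary. The group $\pi^\VU$ is modelled on the virtually unipotent gerbe of Borne and Vistoli \cite{BV2}. For geometrically reduced $X$ satisfying the hypotheses of \cite{ABETZ}, Tonini and Zhang identified that gerbe with the Nori gerbe \cite[Corollary II]{TZ2}.

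Section \ref{sec:prelim} collects the consequences of \Hzero. Theorem \ref{thm:gerbe} is proved in Section \ref{sec:covers} and Theorem \ref{thm:towers} in Section \ref{sec:towers}. Section \ref{sec:VU} contains the proofs of Theorem \ref{thm:VU} and Corollary \ref{cor:cusp}, and Section \ref{sec:domination} that of Theorem \ref{thm:domination}. The examples are in Section \ref{sec:examples}. They include a smooth pseudo-proper surface on which \eqref{eq:exact} is not always exact.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
The field $k$ has characteristic $p>0$. A \emph{cover} is a finite locally free morphism, a \emph{subbundle} is a subsheaf of a vector bundle with locally free quotient, and a \emph{finite torsor} is a torsor under a finite $k$-group scheme. A \emph{tower} over $X$ is a sequence
\[
X_m\arr\cdots\arr X_1\arr X_0=X
\]
in which $X_i\to X_{i-1}$ is a torsor under a finite $k$-group scheme $G_i$. It is \emph{pointed} over $x\in X(k)$ if a $k$-point of $X_m$ over $x$ is given. A \emph{finite stack} is a stack with a surjective cover by a finite $k$-scheme. It has finitely many points, all open and closed.

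We use the following facts from \cite[\S5]{BV1}. A non-empty stack $X$ is \emph{inflexible} if each map from $X$ to a finite stack factors through a closed substack which is a gerbe over $k$. This holds if and only if there is a map $X\to\Pi^\NN_X$ to a profinite gerbe which is \emph{universal for maps to finite stacks}, meaning that $\Hom_k(\Pi^\NN_X,\Phi)\to\Hom_k(X,\Phi)$ is an equivalence for all finite $\Phi$. A map $X\to\Gamma$ to a finite gerbe is \emph{Nori-reduced} if every faithful map of gerbes $\Gamma'\to\Gamma$ through which it factors is an isomorphism. For inflexible $X$, each map to a finite gerbe is a Nori-reduced map followed by a faithful one, and $\Pi^\NN_X$ is the limit of the Nori-reduced maps. If $x\in X(k)$, then $\Pi^\NN_X=\Bi\pi^\NN(X,x)$, and pointed $G$-torsors correspond to homomorphisms $\pi^\NN(X,x)\to G$. A reduced and connected stack with a rational point is inflexible \cite[Theorem 4.4]{TZ1}.

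A $G$-torsor $Y\to X$ is Nori-reduced if $X\to\Bi G$ is. For a pointed torsor this says that it is not induced from a pointed torsor under a proper subgroup $G'$. This is the case if $\Hl^0(Y,\sO_Y)=k$, since such a reduction gives a faithfully flat map $Y\to G'\backslash G$.

On a pseudo-proper inflexible stack our essentially finite bundles and covers are the usual ones, by \cite[Theorem 7.9]{BV1} and \cite[Proposition 2.1]{ABETZ}.

\subsection{Preliminaries}

\begin{rmk}\label{rmk:tannaka}
We use Tannakian reconstruction in the following form (\cite[Example 1.5, Corollary 1.7]{TZ1}, \cite[Remark 1.20]{ABETZ}). Let $\Phi$ be a finite stack or an affine gerbe and let $Z$ be any fibered category over $k$. Then $k$-maps $Z\to\Phi$ are equivalent to $k$-linear tensor functors $\Vect(\Phi)\to\Vect(Z)$ which preserve short exact sequences of sheaves.
\end{rmk}

\begin{defn}
A map $X'\to X$ is \emph{admissible} if it has the form $F^n\circ g=g\circ F^n$, where $g$ is a surjective \'etale cover. Such a map is only $\F_p$-linear; we regard $X'$ as a $k$-stack through $g$. A class in $\Hl^1(X,\sO_X)$ is \emph{virtually zero} if some admissible map pulls it back to zero. A vector bundle is \emph{virtually free}, respectively \emph{virtually unipotent}, if some admissible map pulls it back to a free bundle, respectively to an iterated extension of copies of $\sO$. If the rank is not constant, this is required on each locus where it is.
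\end{defn}

Admissible maps compose, and any two of them are dominated by a third. Hence the three notions can be checked after an admissible pullback, and virtually unipotent bundles are stable under extensions. The three notions are also stable under pullback along any $\F_p$-linear map.

\begin{lem}\label{lem:H0}
Suppose that $X$ satisfies \Hzero. Then so does every cover of $X$, and finitely many global functions with no common zero generate the unit ideal of $\Hl^0(X,\sO_X)$. If $X$ is inflexible then $\Hl^0(X,\sO_X)=k$.
\end{lem}

\begin{proof}
The first claim follows from the Cayley--Hamilton theorem. Finitely many functions generate a finite $k$-subalgebra $B$. The map $X\to\Spec B$ is surjective, because non-zero idempotents of $B$ are non-zero on $X$. This gives the second claim. This map factors through no proper closed subscheme, so $B=k$ if $X$ is inflexible.
\end{proof}

The first implication in the next proof is a standard way of killing cohomology classes; compare \cite{Bh}.

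\begin{lem}\label{lem:classes}
Suppose that $X$ satisfies \Hzero{} and let $a\in\Hl^1(X,\sO_X)$. The classes $F^{n*}a$ span a finite-dimensional $k$-vector space if and only if $a$ is virtually zero.
\end{lem}

\begin{proof}
Suppose that $\sum_{i\geq n}c_iF^{i*}a=0$ with $c_i\in k$ and $c_n\neq0$. The polynomial $\varphi(T)=\sum_i c_iT^{p^{i-n}}$ defines an \'etale isogeny of $\G_a$ which kills $F^{n*}a$. So this class comes from a torsor under $\Ker\varphi$, and it vanishes on that torsor.

Conversely, a surjective \'etale cover is dominated by a torsor $X'\to X$ under a finite constant group $\Sigma$. If $F^{n*}a$ vanishes on $X'$, it comes from a cocycle $\Sigma\to\Hl^0(X',\sO_{X'})$. By Lemma \ref{lem:H0} the cocycle takes values in a finite $\Sigma$-stable $k$-subalgebra $B$. The image of $\Hl^1(\Sigma,B)$ in $\Hl^1(X,\sO_X)$ is finite-dimensional and stable under $F^*$.
\end{proof}

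The following lemma is a variant of \cite[Lemma 3.6]{TZ1}.

\begin{lem}\label{lem:finite-stack}
Let $\Gamma$ be a connected finite stack, $L/k$ a finite field extension and $\gamma\colon\Spec L\to\Gamma$ a $k$-map. Some admissible map $\Gamma'\to\Gamma$ factors through $\gamma$ over $\F_p$.
\end{lem}

\begin{proof}
Suppose first that $\Gamma$ is reduced and put $T=\Spec L$. As $\Gamma$ has a single point, $\gamma$ is a cover by generic flatness. Let $\Gamma'$ be the schematic image of the relative Frobenius $T\to T\times_{\Gamma,F^n}\Gamma$, and let $g\colon\Gamma'\to\Gamma$ be the second projection. Then $F^n\circ g$ factors through $\gamma$. The construction commutes with the flat base change $\gamma$. So if $T\times_\Gamma T=\Spec A$, the fiber of $g$ over $T$ is the spectrum of the $L$-subalgebra of $A$ generated by the $p^n$-th powers. For large $n$ this algebra is \'etale, and $g$ is a surjective \'etale cover.

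In general some power of the Frobenius of $\Gamma$ factors through a map $r\colon\Gamma\to\Gamma_\red$. It suffices to pull back along $r$ the \'etale cover constructed for $\Gamma_\red$.
\end{proof}

The two steps in the converse below go back to \cite{LS} and \cite[Lemma 1.5]{TZ3}.

\begin{prop}\label{prop:free}
An essentially finite vector bundle on a stack $X$ is virtually free. The converse holds if $X$ satisfies \Hzero.
\end{prop}

\begin{proof}
The first claim follows from Lemma \ref{lem:finite-stack}. For the second we may assume that $V$ has constant rank $r$, and that $F^{n*}V$ becomes free on a torsor $X'\to X$ under a finite constant group $\Sigma$. The descent datum is a cocycle with values in $\GL_r(B)$, for some finite $\Sigma$-stable subalgebra $B\subseteq\Hl^0(X',\sO_{X'})$. Thus $F^{n*}V$ comes from a bundle on the finite stack $\Gamma=[\Spec B/\Sigma]$, that is, from a map $\Gamma\to\Bi\GL_r$.

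Let $\phi$ be the $k$-endomorphism of $\GL_r$ raising the entries to the power $p^n$. It is faithfully flat with finite kernel, and $\Bi\phi$ sends $V$ to $F^{n*}V$. So $V$ comes from $\Gamma\times_{\Bi\GL_r,\Bi\phi}\Bi\GL_r$. This stack is finite, since its base change to $\Spec B$ is $\Spec B\times\Bi(\Ker\phi)$.
\end{proof}

\begin{lem}\label{lem:descent}
Suppose that $X$ satisfies \Hzero.
\begin{enumerate}
\item A cover $f\colon Y\to X$ is essentially finite if $f_*\sO_Y$ is. A tower is essentially finite if the direct images on $X$ of all the $\sO_{X_i}$ are.
\item If $X$ is inflexible and $u\colon X\to\Gamma$ is Nori-reduced, then $u_*\sO_X=\sO_\Gamma$. Hence $\Vect(\Pi^\NN_X)\to\Vect(X)$ is fully faithful, and its essential image consists of the essentially finite bundles.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u\colon X\to\Gamma$ be a map to a finite stack and let $U\to\Gamma$ be a surjective cover by a finite scheme. The restriction of $u_*\sO_X$ to $U$ is $\Hl^0(X\times_\Gamma U,\sO)$, which is algebraic over $k$. Every quasi-coherent sheaf on $\Gamma$ is the union of its coherent subsheaves, so $u_*\sO_X$ is the filtered union of its coherent subalgebras $\sA$. For each of them $u$ factors through the finite stack $\Gamma_\sA=\Spec_\Gamma\sA$. The map $X\to\Gamma_\sA$ is schematically dominant. Hence it is surjective, and pullback along it is faithful on vector bundles. For $W,W'\in\Vect(\Gamma)$ we have
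\[
\Hom_X(u^*W,u^*W')=\bigcup_\sA\Hl^0(\Gamma,W^\vee\otimes W'\otimes\sA).
\]
Finitely many essentially finite bundles come from one finite stack, a product. Therefore finitely many maps between such bundles descend to some $\Gamma_\sA$, and the identities they satisfy on $X$ hold there.

(1) For a cover, apply this to the unit and the multiplication. For a tower, add the maps $\sO_{X_{i-1}}\to\sO_{X_i}$ and the coactions of the $G_i$. We obtain covers $\Delta_i$ of $\Gamma_\sA$ and $G_i$-invariant maps $\Delta_i\to\Delta_{i-1}$. These maps are torsors on the geometric fibers over $\Gamma_\sA$, because $X\to\Gamma_\sA$ is surjective. They are faithfully flat by the fiberwise criterion. The map of covers $\Delta_i\times G_i\to\Delta_i\times_{\Delta_{i-1}}\Delta_i$ is an isomorphism on fibers, hence an isomorphism.

(2) Here we argue as in \cite[Lemma 7.11]{BV1}. Inflexibility forces each $\Gamma_\sA$ to be a gerbe. The map $\Gamma_\sA\to\Gamma$ is faithful, so $\sA=\sO_\Gamma$. The last claim follows by passing to the limit over the Nori-reduced maps.
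\end{proof}

\section{Direct images and the Nori gerbe of a cover}\label{sec:covers}

In this section we prove Theorem \ref{thm:gerbe}. The first lemma needs no hypothesis on $X$. The filtration in its proof is that of \cite[Lemma 2.10]{ABETZ}.

\begin{lem}\label{lem:push}
Direct image along an essentially finite cover $f\colon Y\to X$ preserves virtually unipotent bundles. Hence so does direct image along a tower.
\end{lem}

\begin{proof}
Let $f$ be the pullback of a cover $\Delta\to\Gamma$ of a finite stack, which we may assume connected. Choose $\gamma\colon\Spec L\to\Gamma$, with $L/k$ finite, such that all residue fields of the fiber $\Spec A$ of $\Delta$ equal $L$. By Lemma \ref{lem:finite-stack} there is an admissible map $h\colon X'\to X$ whose composition with $X\to\Gamma$ factors through $\gamma$. The base change of $f$ along $h$ is then the projection $X'\times_L\Spec A\to X'$.

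Let $W$ be a virtually unipotent bundle on $Y$. A composition series of the $A$-module $A$ induces a filtration of $h^*f_*W$. Its quotients are the pullbacks of $W$ along the maps $X'\to Y$ given by the $L$-points of $\Spec A$. They are virtually unipotent, so $h^*f_*W$ and $f_*W$ are too.
\end{proof}

\begin{prop}\label{prop:push}
Suppose that $X$ satisfies \Hzero. If \Hone{} holds, every virtually unipotent bundle on $X$ is essentially finite. If $f\colon Y\to X$ is an essentially finite cover, and either \Hone{} holds or $f$ is \'etale, then $f_*$ preserves essentially finite bundles.
\end{prop}

\begin{proof}
Assume \Hone. On an \'etale cover $X'$ of $X$, an extension of $\sO^r$ by $\sO$ is given by $r$ classes in $\Hl^1(X',\sO_{X'})$, and these are virtually zero by Lemma \ref{lem:classes}. By induction on the rank, virtually unipotent bundles on $X$ are virtually free. Proposition \ref{prop:free} and Lemma \ref{lem:push} now give both claims.

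If $f$ is \'etale, it splits over a surjective \'etale cover of $X$. There $f_*W$ becomes a direct sum of pullbacks of $W$. So $f_*$ preserves virtually free bundles, and Proposition \ref{prop:free} applies again.
\end{proof}

The next lemma isolates the formal part of the proof of \cite[Theorem I]{ABETZ}.

\begin{lem}\label{lem:formal}
Let $\alpha\colon X\to\Pi_0$ be a map to an affine gerbe such that $\alpha^*$ is fully faithful on vector bundles. Let $\Pi\to\Pi_0$ be a cover and put $Y=X\times_{\Pi_0}\Pi$, with projections $f\colon Y\to X$ and $\beta\colon Y\to\Pi$. Then $\beta^*$ identifies $\Vect(\Pi)$ with the full subcategory of the $V\in\Vect(Y)$ such that $f_*V$ comes from $\Pi_0$. If this subcategory contains all essentially finite bundles, $\beta$ is universal for maps to finite stacks.
\end{lem}

\begin{proof}
Write $\Pi=\Spec\sA$. Quasi-coherent sheaves on $\Pi$ are $\sA$-modules, and those on $Y$ are $\alpha^*\sA$-modules. By full faithfulness, the $\sA$-modules in $\Vect(\Pi_0)$ correspond to the $\alpha^*\sA$-modules whose underlying bundle comes from $\Pi_0$. A map from a non-empty stack to a gerbe is faithfully flat. So $\beta$ is faithfully flat, and $\beta^*$ reflects local freeness and exactness. This proves the first claim.

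Under the last hypothesis, for any map from $Y$ to a finite stack $\Phi$ the functor $\Vect(\Phi)\to\Vect(Y)$ factors through an exact tensor functor to $\Vect(\Pi)$. The second claim follows from Remark \ref{rmk:tannaka} and the full faithfulness of $\beta^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gerbe}]
(1) By Lemma \ref{lem:descent}(2), the algebra $f_*\sO_Y$ comes from a unique algebra in $\Vect(\Pi^\NN_X)$, which defines $\Pi$. By Proposition \ref{prop:push}, $f_*$ preserves essentially finite bundles. So $Y\to\Pi$ is universal by Lemma \ref{lem:formal}. Choose a Nori-reduced map $u\colon X\to\Gamma$ such that $f$ comes from a cover $\Delta\to\Gamma$. If $f_*V$ is essentially finite, we may arrange that it comes from $\Gamma$ too. Lemma \ref{lem:formal}, applied to $u$, then shows that $V$ comes from the finite stack $\Delta$.

(2) The map $\Pi^\NN_X\to\Gamma$ is a relative gerbe, so $\Pi=\Pi^\NN_X\times_\Gamma\Delta$ is a gerbe if and only if $\Delta$ is. By flat base change, $v\colon Y\to\Delta$ satisfies $v_*\sO_Y=\sO_\Delta$. Hence $v$ factors through no proper closed substack, and $\Delta$ is a gerbe if $Y$ is inflexible. Conversely, if $\Pi$ is a gerbe, it is profinite because $\Pi\to\Pi^\NN_X$ is faithful. By (1) it is the Nori gerbe of $Y$, and $Y$ is inflexible.

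(3) We have $\Hl^0(Y,\sO_Y)=\Hl^0(\Delta,\sO_\Delta)$. If $f$ is \'etale, $\Delta$ is geometrically reduced. It is then a gerbe if and only if it is geometrically connected \cite[Proposition 4.3]{BV1}, that is, if and only if this algebra is $k$. If $f$ is a $G$-torsor, choose $u$ so that $X\to\Bi G$ factors through a faithful map $\Gamma\to\Bi G$. Then $\Delta=\Gamma\times_{\Bi G}\Spec k$ is a finite scheme. It is a gerbe if and only if it equals $\Spec k$, that is, if and only if $\Gamma=\Bi G$. In this case $\Pi^\NN_Y=\Pi^\NN_X\times_{\Bi G}\Spec k$, which gives \eqref{eq:exact}.
\end{proof}

\section{Galois closures of towers}\label{sec:towers}

We first relate Galois closures to essential finiteness. We then construct towers which detect the failure of \Hzero{} or \Hone, and prove Theorem \ref{thm:towers}.

\begin{defn}\label{def:closure}
Consider a pointed tower over $(X,x)$. Let $\xi=(\xi_m\to\cdots\to\xi_0=\Spec k)$ be its fiber over $x$, with base points $z_i\in\xi_i(k)$. A \emph{Galois closure} of the tower consists of
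\begin{itemize}
\item a pointed Nori-reduced torsor $P\to X$ under a finite group scheme $\sG$;
\item a faithful action of $\sG$ on $\xi$ by automorphisms of towers;
\item an isomorphism of $P\times^\sG\xi$ with the given tower which is the identity over $x$.
\end{itemize}
The orbit map of $z_m$ induces a map $\lambda\colon P\to X_m$.
\end{defn}

\begin{prop}\label{prop:closure}
Let $X$ be inflexible. A pointed tower over $(X,x)$ has a Galois closure if and only if it is essentially finite. If it is, and if $\Hl^0(X,\sO_X)=k$, the following hold.
\begin{enumerate}
\item The group $\sG$ is the image of $\pi^\NN(X,x)$ in the representation given by the direct image of $\sO_{X_m}$. In particular the closure is unique.
\item Let $\sG_i$ be the stabilizer of $z_i$. There are homomorphisms $\sG_{i-1}\to G_i$, with kernel $\sG_i$, for which $P\to X_i$ is equivariant.
\item The map $\lambda$ is faithfully flat if and only if all torsors in the tower are Nori-reduced. It is then a Nori-reduced $\sG_m$-torsor.
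\item Every pointed faithfully flat $X$-map from a pointed Nori-reduced torsor $T\to X$ to $X_m$ factors through a unique pointed map $T\to P$.
\end{enumerate}
\end{prop}

\begin{proof}
A tower with a Galois closure comes from $\Bi\sG$. Conversely an essentially finite tower comes from $\Bi\pi^\NN(X,x)$, that is, from an action of $\pi^\NN(X,x)$ on $\xi$. We take for $\sG$ the quotient by the kernel of this action. Claim (1) follows from Lemma \ref{lem:descent}(2).

The point $z_i$ identifies the fiber of $\xi_i$ over $z_{i-1}$ with $G_i$. The group $\sG_{i-1}$ acts on this fiber and commutes with right translations, so it acts through a homomorphism to $G_i$. This proves (2).

The orbit map $\sG\to\xi_m$ is faithfully flat if and only if $\sG_m$ has index $\prod_i|G_i|$, that is, if and only if all maps $\sG_{i-1}\to G_i$ are surjective. Suppose that the first $i-1$ of them are. Then $X_{i-1}=P/\sG_{i-1}$, and $X_i\to X_{i-1}$ is induced from $P\to X_{i-1}$ along $\sG_{i-1}\to G_i$. If this torsor is Nori-reduced, the homomorphism is surjective. If the homomorphism is surjective, then $\Hl^0(X_i,\sO)\subseteq\Hl^0(P,\sO)=k$ by Lemma \ref{lem:descent}(2), so the torsor is Nori-reduced. This proves (3).

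In (4), let $G$ be the group of $T$. By Lemma \ref{lem:descent}(2) the given map comes from a faithfully flat $\pi^\NN(X,x)$-equivariant map $G\to\xi_m$ sending $1$ to $z_m$. So the action on $\xi_m$ factors through $G$. The resulting surjection $G\to\sG$ is the only pointed equivariant map, and it gives the factorization.
\end{proof}

For $m=2$, claim (2) says that $P$ is a Galois envelope in the sense of \cite[Definition 3.8]{ABETZ}, and claim (1) that it is the Galois closure in that sense. For a tower of two Nori-reduced torsors an envelope already forces essential finiteness \cite[Lemma 5.2]{ABETZ}, so in that case envelopes and closures exist together.

We now encode a cohomology class in a tower. Let $g\colon P\to X$ be a torsor under a finite \'etale group scheme $\Sigma$, let $a\in\Hl^1(P,\sO_P)$, and let $T_a\to P$ be the corresponding $\G_a$-torsor. Let $\G_a$ act on the scheme $\alpha_p\times\alpha_p$ by
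\[
t\cdot(s,z)=(s,z+ts),
\]
and put $Z_a=T_a\times^{\G_a}(\alpha_p\times\alpha_p)$. The action fixes $s$ and commutes with the translations of $z$. So we obtain a tower
\begin{equation}\label{eq:test}
Z_a\arr P\times\alpha_p\arr X
\end{equation}
with groups $G_1=\Sigma\times\alpha_p$ and $G_2=\alpha_p$. Since $(0,0)$ is fixed, the tower is pointed if $P$ is.

\begin{lem}\label{lem:test}
Suppose that $X$ satisfies \Hzero. If the direct image of $\sO_{Z_a}$ on $X$ is a subbundle of an essentially finite bundle, then $a$ is virtually zero.
\end{lem}

\begin{proof}
The direct image $V$ of $\sO_{Z_a}$ on $P$ is the twist by $T_a$ of the representation $k[s,z]/(s^p,z^p)$. The action preserves the total degree. The part of degree one gives a direct summand $E$ of $V$, which is an extension of $\sO_P$ by $\sO_P$ with class $\pm a$. Since $g$ is \'etale, $V$ is a direct summand of $g^*g_*V$. By hypothesis, $E^\vee$ is therefore a quotient of an essentially finite bundle on $P$.

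By Proposition \ref{prop:free} there is an admissible map $h\colon P'\to P$ such that $h^*E^\vee$ is generated by finitely many global sections. Consider the extension
\[
0\arr\sO_{P'}\arr h^*E^\vee\arr\sO_{P'}\arr0,
\]
of class $\pm h^*a$. The images of these sections in the quotient have no common zero. By Lemma \ref{lem:H0} some global section maps to $1$. So the extension splits.
\end{proof}

\begin{lem}\label{lem:cofinal}
Suppose that $X$ satisfies \Hzero, and that for every finite \'etale torsor $P\to X$ all classes in $\Hl^1(P,\sO_P)$ are virtually zero. Then \Hone{} holds. If $X$ is inflexible and pointed, it is enough to consider pointed Nori-reduced $P$.
\end{lem}

\begin{proof}
Let $Y\to X$ be an \'etale cover. After adding sheets we may assume that its degree is constant. Let $D$ be a finite \'etale $k$-scheme of this degree. The sheaf $P$ of isomorphisms from $X\times D$ to $Y$ is a torsor under the finite \'etale group $\underline{\mathrm{Aut}}(D)$, and $P\times_XY=P\times D$. All classes in
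\[
\Hl^1(P\times D,\sO)=\Hl^1(P,\sO_P)\otimes_k\Hl^0(D,\sO_D)
\]
are virtually zero. Hence so are all classes on $Y$, and Lemma \ref{lem:classes} gives \Hone. In the pointed case take for $D$ the fiber of $Y$ over the base point. Then $P$ is pointed, and we may replace it by its reduction to the image of $\pi^\NN(X,x)$.
\end{proof}

\begin{lem}\label{lem:quartic}
If \Hzero{} fails, there is a tower $Z\to Y\to X$ such that $Z\to X$ has a section and is not an essentially finite cover.
\end{lem}

\begin{proof}
Let $t\in\Hl^0(X,\sO_X)$ be transcendental over $k$. The ring $k[t]$ injects into the ring of an affine atlas of $X$. So there is a point $\Spec K\to X$, with $K$ algebraically closed, at which the value of $t$ is transcendental. Put $q=p^3$ and $Y=X\times\alpha_q^2$, with coordinates $s_1,s_2$. Let $Z\to Y$ be the $\alpha_q$-torsor
\[
z^q=s_1s_2(s_1-s_2)(s_1-ts_2).
\]
The equations $s_1=s_2=z=0$ define a section of $Z\to X$.

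The fiber of $Z$ over $\Spec K$ is the spectrum of a local algebra $(A,\mathfrak m)$. As $q>4$, the space $\mathfrak m/\mathfrak m^2$ has basis $s_1,s_2,z$, and the kernel of $\Sym^4(\mathfrak m/\mathfrak m^2)\to\mathfrak m^4/\mathfrak m^5$ is spanned by the quartic above. Thus $A$ determines four concurrent lines in a projective plane, and $t$ is one of their cross-ratios. Every $K$-point of a finite stack is defined over the algebraic closure $\bar k\subseteq K$. If $Z\to X$ were essentially finite, $A$ would therefore be defined over $\bar k$, and $t$ would lie in $\bar k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:towers}]
Assume (1). In (2) and (3) the direct images on $X$ of the structure sheaves are virtually unipotent by Lemma \ref{lem:push}, hence essentially finite by Proposition \ref{prop:push}. So (2) and (3) follow from Lemma \ref{lem:descent}(1). Each of them implies (4).

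Assume (4). Lemma \ref{lem:quartic} gives \Hzero. Lemma \ref{lem:test}, applied to the towers \eqref{eq:test}, and Lemma \ref{lem:cofinal} then give \Hone.

In the pointed case (3) implies (5) by Proposition \ref{prop:closure}, and (5) implies (6). Finally the tower of Lemma \ref{lem:quartic} is pointed, and Lemma \ref{lem:cofinal} only requires pointed towers \eqref{eq:test}. So the previous paragraph also shows that (6) implies (1).
\end{proof}

\section{The virtually unipotent fundamental group}\label{sec:VU}

In this section $X$ is a reduced and connected stack of finite type and $x\in X(k)$. We prove Theorem \ref{thm:VU} and Corollary \ref{cor:cusp}. The first lemma is a variant of results in \cite[Chapter IV]{No} and \cite[\S10]{BV2}.

\begin{lem}\label{lem:tannakian}
If $\Hl^0(X,\sO_X)=k$, the virtually unipotent bundles on $X$ are stable under kernels and cokernels of sheaf maps. They form a Tannakian category with fiber functor $x^*$.
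\end{lem}

\begin{proof}
Consider first a map $\varphi\colon V\to W$ of unipotent bundles on a stack whose global functions form a field. We show by induction on the rank of $V$ that its kernel and cokernel are unipotent. Let $\sO\subseteq V$ be the first step of a filtration. If $\varphi(\sO)=0$, apply the induction hypothesis to $V/\sO\to W$. Otherwise $\sO$ maps isomorphically onto one of the graded pieces of $W$. Then $W/\varphi(\sO)$ is unipotent, and $V/\sO\to W/\varphi(\sO)$ has the same kernel and cokernel as $\varphi$.

Now let $\varphi$ be a map of virtually unipotent bundles on $X$, and let $h\colon X'\to X$ be an admissible map making both unipotent. The stack $X'$ is reduced and satisfies \Hzero, so the functions on each connected component form a field. Hence the rank of $h^*\varphi$, and therefore that of $\varphi$, is locally constant. Since $X$ is reduced, the kernel and cokernel of $\varphi$ are locally free and commute with pullback. So they are virtually unipotent. Stability under tensor products and duals is clear.
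\end{proof}

We write $\pi=\pi^\VU(X,x)$ for the Tannaka group. By Remark \ref{rmk:tannaka} there is a pointed map $X\to\Bi\pi$, fully faithful on vector bundles. For an affine group scheme $K$, let $\widehat K$ be its maximal profinite quotient.

\begin{prop}\label{prop:VU}
Suppose that $\Hl^0(X,\sO_X)=k$. Then $\pi^\NN(X,x)=\widehat\pi$. If $Y\to X$ is a pointed Nori-reduced $G$-torsor and $K=\Ker(\pi\to G)$, then $Y$ is inflexible and $\pi^\NN(Y,y)=\widehat K$.
\end{prop}

\begin{proof}
Let $K\subseteq\pi$ be normal with finite quotient, and put $Y=X\times_{\Bi\pi}\Bi K$. By Proposition \ref{prop:free} and Lemma \ref{lem:push}, essentially finite bundles on $Y$ have virtually unipotent direct images on $X$. By Lemma \ref{lem:formal}, $Y\to\Bi K$ is universal for maps to finite stacks. So is $\Bi K\to\Bi\widehat K$, because a map from $\Bi K$ to a finite stack is a $k$-point together with a homomorphism from $K$ to its finite automorphism group. Thus $\Pi^\NN_Y=\Bi\widehat K$. The case $K=\pi$ gives the first claim. That claim shows that every pointed Nori-reduced torsor has the form just considered.
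\end{proof}

\begin{lem}\label{lem:functions}
If $R=\Hl^0(X,\sO_X)$ is not $k$, there is a pointed tower $Z\to Y\to X$ of Nori-reduced torsors such that $Y$ is not inflexible and the tower is not pulled back from a gerbe over $k$.
\end{lem}

\begin{proof}
Choose $t\in R$, $t\neq0$, with $t(x)=0$. If $t$ were a $p^n$-th power for all $n$, its zero locus would be open by Krull's intersection theorem. This is impossible, as $X$ is reduced and connected. After extracting roots we may therefore assume that $t\notin R^p$. We define a pointed $\alpha_p^n$-torsor $Y\to X$ and a function $e$ on $Y$ as follows.
\begin{itemize}
\item Suppose that $t^{p+1}=c^pt+r^p$ for some $c\in k$ and $r\in R$. Take $n=1$, define $Y$ by $y^p=t$, and put $e=(t-c)y-r$.
\item Otherwise take $n=2$, define $Y$ by $y^p=t$ and $w^p=t^{p+1}$, and put $e=w-ty$ and $c=0$.
\end{itemize}
A proper subgroup of $\alpha_p^n$ is killed by a non-zero linear form. So if $Y$ were not Nori-reduced, we would have $t\in R^p$ in the first case, and $c_1^pt+c_2^pt^{p+1}\in R^p$ with $(c_1,c_2)\in k^2\smallsetminus\{0\}$ in the second. Both are excluded. In both cases $e\neq0$ and $e^p=0$. The map $Y\to\Spec k[e]$ shows that $Y$ is not inflexible.

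Let $Z\to Y$ be the pointed $\alpha_p$-torsor $z^p=te$. A geometric fiber of $Y\to X$ is local of embedding dimension $n$. If $t(t-c)\neq0$ at the point, $te$ is non-zero in the cotangent space of this fiber, and the fiber of $Z$ has embedding dimension $n$. Such points exist because $t$ is not constant. At $x$ the fiber of $Z$ has embedding dimension $n+1$. Hence the tower does not come from a gerbe. For the same reason $Z\to Y$ is non-trivial, and so it is Nori-reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:VU}]
Condition (1) implies (2) by Proposition \ref{prop:VU}. It also implies (3). Indeed, the direct images of the $\sO_{X_i}$ are virtually unipotent by Lemma \ref{lem:push}, so they come from $\Bi\pi$, together with all their structure maps. Thus the tower is the twist of its fiber $\xi$ by an action of $\pi$, and we take for $Q$ the image of $\pi$ in $\GL(\sO(\xi_m))$. Clearly (3) implies (4). By Lemma \ref{lem:functions}, each of (2) and (4) implies (1).

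Assume these conditions. The formula for $\pi^\NN(Y,y)$ is Proposition \ref{prop:VU}. By full faithfulness, a representation of $\pi$ gives an essentially finite bundle if and only if $N$ acts trivially on it. So \Hone{} implies $N=1$ by Proposition \ref{prop:push}. Conversely, if $N=1$ the groups $Q$ above are finite, and \Hone{} follows from Proposition \ref{prop:closure} and Theorem \ref{thm:towers}.

Let $K$ range over the normal subgroups of $\pi$ with finite quotient. Then $N=\varprojlim K$, so each homomorphism from $N$ to a finite group scheme extends to some $K$. Hence (c) says that all homomorphisms from all $K$ to finite group schemes kill $N$. Equivalently, all the surjections $\widehat K\to K/N$ are isomorphisms. This is (a).

Suppose that (c) fails. Choose a surjection $K\to H$ onto a finite group scheme whose kernel $K'$ does not contain $N$. By Proposition \ref{prop:VU}, the pullback to $X$ of $\Bi K'\to\Bi K\to\Bi\pi$ is a pointed tower of Nori-reduced torsors. It is not essentially finite, because $N$ acts non-trivially on $\sO(\pi/K')$. So (b) fails.

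Finally assume (c), and consider a pointed tower of Nori-reduced torsors with fiber $\xi$. Let $K_i\subseteq\pi$ be the stabilizer of $z_i$. As in the proof of Proposition \ref{prop:closure}, $K_i$ is the kernel of a homomorphism $K_{i-1}\to G_i$. By induction on $i$, this homomorphism induces the torsor $X_i\to X_{i-1}$, hence is surjective, and $\xi_i=\pi/K_i$. By (c) and induction, $N\subseteq K_m$. Being normal, $N$ acts trivially on $\pi/K_m$. So the tower comes from $\Bi\pi^\NN(X,x)$ and has a Galois closure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cusp}]
The two conditions are sufficient by Theorem \ref{thm:towers}. Suppose conversely that the closures exist. Theorem \ref{thm:VU} gives \Hzero. Let $P\to X$ be a pointed Nori-reduced torsor under an \'etale group $\Sigma$, and let $a\in\Hl^1(P,\sO_P)$. By Lemma \ref{lem:cofinal} it suffices to show that $a$ is virtually zero.

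Let $\nu\colon\widetilde X\to X$ be the map which pinches $D=\Spec k[\epsilon]/(\epsilon^2)$. It is a finite homeomorphism, and $\sO_X$ consists of the functions whose restriction to $D$ lies in $k$. In particular $\sO_X$ contains all $p$-th powers. So $\widetilde X$ satisfies \Hzero, and the Frobenius of $P$ factors through $\widetilde P=P\times_X\widetilde X$.

By \cite[Th\'eor\`eme 2.2]{Fe}, a vector bundle on $X$ amounts to a bundle on $\widetilde X$, a $k$-vector space, and an isomorphism between their pullbacks to $D$. This description is compatible with tensor products. It therefore applies to towers, the torsor property being checked on fibers as in Lemma \ref{lem:descent}. The pullback of \eqref{eq:test} to $\widetilde X$ restricts on $D$ to the constant tower with fiber
\[
P_x\times\alpha_p\times\alpha_p\arr P_x\times\alpha_p\arr\Spec k.
\]
We glue it by the automorphism $(s,z)\mapsto(s+\epsilon,z)$. This gives a new pointed tower $Z\to Y\to X$, with the same pullback to $\widetilde X$ as \eqref{eq:test}.

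Here $Y=P\times_XT$, where $T$ is the $\alpha_p$-torsor obtained by gluing the trivial torsor by $\epsilon$. It is non-trivial because $\alpha_p(\widetilde X)=0$. The image of $\pi^\NN(X,x)$ in $\Sigma\times\alpha_p$ thus surjects onto both factors. As $\Sigma$ is \'etale, the image is the whole group, and $Y\to X$ is Nori-reduced. The pointed $\alpha_p$-torsor $Z\to Y$ is either trivial or Nori-reduced. In both cases the cover $Z\to X$ is essentially finite, and so is its pullback to $\widetilde X$. By Lemma \ref{lem:test}, the pullback of $a$ to $\widetilde P$ is virtually zero. Hence so are $F^*a$ and $a$.
\end{proof}

\section{Domination by a single torsor}\label{sec:domination}

We now prove Theorem \ref{thm:domination}. In the two lemmas $X=\Spec R$ is affine, and we abbreviate ``dominated by a torsor'' to \emph{dominated}. For a function $b$ on $Y$, we write $Y[b^{1/p}]$ for the $\alpha_p$-torsor $z^p=b$.

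\begin{lem}\label{lem:roots}
If a cover $Y\to X$ is dominated and $b\in\sO(Y)$, then $Y[b^{1/p}]\to X$ is dominated.
\end{lem}

\begin{proof}
We may assume that $Y\to X$ is a $G$-torsor. Let $E$ be the projective $R$-module associated with a faithful representation of $G$ of dimension $r$, so that $E\otimes_R\sO(Y)\simeq\sO(Y)^r$. The $R$-module $\sO(Y)$ is faithful, finitely generated and projective. By \cite[Chapter IX, Proposition 4.6]{Ba} there is then a module $M$ with $\sO(Y)\otimes_RM\simeq R^d$ for some $d\geq1$. It follows that $E^d\simeq R^{rd}$.

We thus have an embedding $G\subseteq\GL_n$ for which the induced torsor is trivial, and hence an equivariant closed immersion $Y\subseteq X\times\GL_n$. Since $Y$ is finite over $X$, it is closed in $X\times\A^{n^2}$. So $b=\sum_Ic_Ix^I$ is a polynomial in the matrix entries, with coefficients $c_I\in R$.

Let $\phi\colon\GL_n\to\GL_n$ raise the entries to the $p$-th power. The inverse image $Y'$ of $Y$ under $\mathrm{id}_X\times\phi$ is a torsor over $X$ under the finite group $\phi^{-1}(G)$, and it is faithfully flat over $Y$. Let $P$ be the product over $X$ of $Y'$ and the torsors $X[c_I^{1/p}]$. It is a finite torsor over $X$, it is faithfully flat over $Y$, and $b$ is a $p$-th power on it. Hence $P\times_YY[b^{1/p}]\simeq P\times\alpha_p$ is a finite torsor over $X$ which dominates $Y[b^{1/p}]$.
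\end{proof}

\begin{lem}\label{lem:height-one}
Let $Y\to X$ be a dominated cover and let $Z\to Y$ be a torsor under a finite group scheme $H$ of height one. Then $Z\to X$ is dominated.
\end{lem}

\begin{proof}
Put $B_0=\sO(Y)$, let $B_{j+1}=B_j[T_b:b\in B_j]/(T_b^p-b)$, and let $B=\bigcup_jB_j$. Every element of $B$ is a $p$-th power. We claim that $Z$ has a section over $B$.

Let $C=\sO(Z)\otimes_{B_0}B$. As $H$ has height one, the $p$-th powers of the elements of $C$ are $H$-invariant, so they lie in $B$. The ring $B_\red$ is perfect, and $z\mapsto(z^p)^{1/p}$ is a $B$-algebra map $C\to B_\red$. So the torsor is trivial over $B_\red$. The algebra $\sO(H)$ has dimension $p^n$ and is generated by $n$ elements, where $n=\dim\operatorname{Lie}H$. By Nakayama's lemma the $B$-algebra $C$ is generated by $n$ elements $z_i$. The surjection
\[
B[T_1,\dots,T_n]/(T_i^p-z_i^p)\arr C
\]
is an isomorphism, since both sides are locally free of rank $p^n$. Each $z_i^p$ has a $p$-th root in $B$, and the claim follows.

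The section is defined over a cover $Y_1\to Y$ obtained by adjoining finitely many $p$-th roots in succession. By Lemma \ref{lem:roots}, $Y_1$ is dominated by a torsor $P\to X$. Then $P\times_YZ\simeq P\times H$ dominates $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domination}]
(1) A finite group scheme is filtered by its Frobenius kernels, with successive quotients of height one and an \'etale last quotient. So we may assume that each group of the tower is \'etale or of height one. We argue by induction on the length. Suppose that $X_{m-1}$ is dominated by a torsor $P$. If $G_m$ has height one, Lemma \ref{lem:height-one} applies. If $G_m$ is \'etale, we apply \cite[Theorem 3.9]{ABETZ} to the tower $X_m\times_{X_{m-1}}P\to P\to X$. That theorem states that, for a tower of length two over any base with one \'etale group, there is a finite torsor over the base which is also a finite torsor over the top.

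(2) Assume \Hone. By Theorem \ref{thm:towers} and inflexibility, a tower has the form $P\times^\sG\xi$, where $P\to X$ is a finite $\sG$-torsor and $\xi$ is a tower over $\Spec k$. By (1), $\xi_m$ is dominated by a finite torsor $P_0\to\Spec k$. Then $P\times P_0$ is a finite torsor over $X$, and $P\times P_0\to P\times\xi_m\to X_m$ is faithfully flat.

Conversely, suppose that the tower \eqref{eq:test} is dominated by a torsor $P'\to X$. Then the direct image of $\sO_{Z_a}$ is a subbundle of the direct image of $\sO_{P'}$, which is essentially finite. Lemmas \ref{lem:test} and \ref{lem:cofinal} give \Hone.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

In this section $k$ is algebraically closed. The first two examples satisfy \Hzero{} and \Hone{} but not the hypotheses of \cite{ABETZ}.

\begin{ex}\label{ex:nodal}
We construct a variety satisfying \Hzero{} and \Hone{} which is not pseudo-proper. Suppose that $\mu\in k^*$ is not a root of unity. Let $X$ be the integral surface obtained from $\PP^1\times\A^1$ by gluing $(0,t)$ to $(\infty,\mu t)$; it exists by \cite[Th\'eor\`eme 5.4]{Fe}. The bundle $\sO(1)$ descends to $X$. Its sections are the pairs of polynomials $(a,b)$ with $a(t)=b(\mu t)$, so $X$ is not pseudo-proper.

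An \'etale cover of $X$ is given by an \'etale cover $C\to\A^1$ and an automorphism of $C$ lifting $t\mapsto\mu t$. Some power of this automorphism preserves each component of $C$ and fixes all points of its smooth completion above $0$ and $\infty$. It has infinite order on the component. So the completion is $\PP^1$ and there are at most two fixed points. There is then a single point above $0$, and the component has degree one.

It follows that the connected \'etale covers of $X$ are the cycles $X_n$ of $n$ copies of $\PP^1\times\A^1$. The groups $\Hl^0(X_n,\sO)$ and $\Hl^1(X_n,\sO)$ are the kernel and cokernel of the endomorphism $a(t)\mapsto a(\mu^nt)-a(t)$ of $k[t]$. Both have dimension one, so \Hzero{} and \Hone{} hold.

They also hold for $X\times S$, where $S$ is any proper variety. Indeed, a connected \'etale cover of $X\times S$ is dominated by a product of \'etale covers \cite[X, Corollaire 1.7]{SGA1}, and we can apply the K\"unneth formula and Lemma \ref{lem:classes}. The Nori fundamental group of $X\times S$ surjects onto that of $S$.
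\end{ex}

\begin{ex}\label{ex:threefold}
We construct a smooth threefold satisfying \Hzero{} and \Hone, with a line bundle whose $\Hl^1$ is infinite-dimensional. Let $S$ be a smooth projective surface containing a $(-1)$-curve $E$, and let $c$ be a point of a smooth projective curve $C$. Put $\ell=E\times\{c\}$ and $X=(S\times C)\smallsetminus\ell$.

By Zariski--Nagata purity an \'etale cover $Y$ of $X$ extends to an \'etale cover $\overline Y$ of $S\times C$. The complement of $Y$ is a disjoint union of copies of $\PP^1$ with normal bundle $\mathcal N=\sO\oplus\sO(-1)$. The only non-zero local cohomology sheaf of $\sO$ along such a curve is in degree two. It is filtered by the sheaves $\det\mathcal N\otimes\Sym^n\mathcal N$, which have no sections. Hence $\Hl^i(Y,\sO)=\Hl^i(\overline Y,\sO)$ for $i\leq1$, and \Hzero{} and \Hone{} hold. On the other hand, for $L=\sO(-E\times C)$ the space
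\[
\Hl^2_\ell(S\times C,L)=\Hl^1_E(S,\sO(-E))\otimes\Hl^1_c(C,\sO_C)
\]
is infinite-dimensional, since its first factor contains $\Hl^0(E,\sO_E)$. So $\Hl^1(X,L)$ is infinite-dimensional.
\end{ex}

In the remaining examples $X=S\smallsetminus\{s\}$, where $s$ is a closed point of a smooth projective surface $S$. Vector bundles on $X$ extend to $S$, so $X$ is pseudo-proper. Finite torsors over $X$ also extend uniquely to $S$ \cite[Lemme 2]{MB}.

\begin{ex}\label{ex:punctured}
Such a surface $X$ never satisfies \Hone. The map $\Hl^1(X,\sO_X)\to\Hl^2_s(S,\sO_S)$ commutes with Frobenius and has finite-dimensional cokernel. In local coordinates its target has basis $u^{-i}v^{-j}$, $i,j\geq1$. Frobenius multiplies pole orders by $p$, so the iterates of a non-zero element of the target are linearly independent.

By Theorems \ref{thm:towers} and \ref{thm:domination}, $X$ carries a pointed tower with no Galois closure, and a tower which is dominated by no finite torsor. For $S=\PP^2$ the group $\pi^\NN(X,x)$ is trivial. So conditions (a)--(c) of Theorem \ref{thm:VU} hold although $N\neq1$, and the cusp cannot be omitted from Corollary \ref{cor:cusp}.
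\end{ex}

The counterexample to the exactness of \eqref{eq:exact} in \cite[Example 5.5]{ABETZ} is a classifying stack. We finish with one which is a smooth surface.

\begin{ex}
Let $C$ be an ordinary curve of genus two and let $S=C\times\PP^1$. The $p$-torsion line bundles on $C$ define a $\mu_p^2$-torsor $T\to C$ with $\Hl^0(T,\sO_T)=k$. Its generic fiber has degree $p^2$, and all its $p$-th powers lie in $k(C)$. Since $[k(C)^{1/p}:k(C)]=p$, the scheme $T$ is not reduced. Its nilradical is a non-zero subbundle of the direct image of $\sO_T$, killed by the $p$-th power map. Let $I$ be the pullback of this subbundle to $S$. Put $\overline Y=T\times\PP^1$ and $Y=\overline Y\times_SX$. Then $\Hl^0(Y,\sO_Y)=k$, so $Y\to X$ is Nori-reduced.

As $\Hl^2_s(S,I)$ is infinite-dimensional, some $b\in\Hl^1(X,I)$ has non-zero image in it. If $I$ is a subbundle of a bundle $V$ on $S$, then $\Hl^2_s(S,I)\to\Hl^2_s(S,V)$ is injective, and so $b$ remains non-zero in $\Hl^1(X,V)$. In particular $b$ gives a non-zero class in $\Hl^1(Y,\sO_Y)$. This class is killed by Frobenius, so it comes from a non-trivial $\alpha_p$-torsor $Z\to Y$. Any point of $Z$ makes $Z\to Y\to X$ a pointed tower of Nori-reduced torsors.

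Suppose that this tower has a Galois closure $P\to X$. Then $P$ extends to a torsor $\overline P\to S$, of which $\overline Y$ is a quotient. So $I$ is a subbundle of the direct image of $\sO_{\overline P}$, and $b$ is non-zero in $\Hl^1(P,\sO_P)$. But $b$ vanishes on $Z$, and $P$ maps to $Z$. This contradiction shows that there is no closure. By Theorem \ref{thm:VU}, every pointed Nori-reduced torsor over $X$ has a Nori fundamental group, and for one of them \eqref{eq:exact} is not exact.
\end{ex}

\end{document}
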